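\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{corN}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
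\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\g}{\gamma}
\newcommand{\kt}{\varkappa}
\newcommand{\PP}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Jets of Jordan projections and kernels of pressure forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a deformation of a Zariski-dense representation into a semisimple real-algebraic group $\sG$, non-trivial to first order in each simple factor. We prove that, for every $k$, the $k$-jets of its Jordan projections span a dense subgroup. The case $k=1$ removes the multiplicity-one hypothesis from Sambarino's double-density theorem, so normalized variations have non-empty interior whether or not $\sG$ is split. We also compute the kernel of every pressure form at every Anosov representation with reductive Zariski closure, and deduce the degenerations on Hitchin components of all types. Both results come from a density theorem for cross ratios in arbitrary real-algebraic groups.
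\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\sG$ is a Zariski-connected semisimple real-algebraic group without compact factors. We write $\fg=\bigoplus_i\fg_i$ for the splitting of its Lie algebra into simple ideals, $\pi_i:\fg\to\fg_i$ for the projections, $\fa=\bigoplus_i\fa_i$ for a Cartan subspace and $\lambda:\sG\to\fa^+$ for the Jordan projection.

Consider a family $(\rho_t)$ of morphisms from a semigroup $\Gamma$ to $\sG$, with $\rho_0=\rho$ and with $t\mapsto\rho_t(\g)$ smooth for each $\g$. Its velocity $v$ is recorded by the cocycle
$$u(\g)=\frac{\partial}{\partial t}\Big|_{t=0}\rho_t(\g)\rho(\g)^{-1}\in\fg .$$
As in \cite{Sam}, $v$ has \emph{full variation} if none of the cocycles $\pi_i\circ u$ is a coboundary. We call $\g$ \emph{loxodromic} if $\lambda^\g(\rho):=\lambda(\rho(\g))$ is interior to $\fa^+$. In that case $t\mapsto\lambda^\g(\rho_t)$ is smooth near $0$, and we can form its $k$-jet
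$$j^k\lambda^\g=\Big(\lambda^\g(\rho_t),\ \partial_t\lambda^\g(\rho_t),\ \dots,\ \partial_t^k\lambda^\g(\rho_t)\Big)\Big|_{t=0}\in\fa^{k+1}.$$
Its second entry is written $\dd\lambda^\g(v)$, and for $\psi\in\fa^*$ we put $\psi^\g=\psi\circ\lambda^\g$. This paper determines the relations that these vectors satisfy.

\subsection{Density of jets}

Suppose that $\rho(\Gamma)$ is Zariski-dense. Benoist \cite{Ben1,Ben2} showed that the vectors $\lambda^\g(\rho)$ span a dense subgroup of $\fa$, and that their limit cone $\mathcal L_\rho$ is convex with non-empty interior.

Sambarino \cite{Sam} developed the first-order theory, assuming that the variation is visible on loxodromic elements in every factor. His Theorem A says that the vectors $\dd\lambda^\g(v)$ span a convex cone with non-empty interior. It also says that, for $\psi$ in the interior of the dual cone $(\mathcal L_\rho)^*$, the set of \emph{normalized variations}
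$$\mathbb V^\psi_v=\overline{\Big\{\frac{\dd\lambda^\g(v)}{\psi^\g(\rho)}:\g\text{ loxodromic}\Big\}}\subset\fa$$
is convex. His Theorem B says that the pairs $(\dd\lambda^\g_\theta(v),\lambda^\g(\rho))$ span a dense subgroup of $\fa_\theta\times\fa$, provided that $\theta$ consists of simple roots of multiplicity one (see \S\ref{s.lie} for the notation). This gives $\mathbb V^\psi_v$ non-empty interior when $\sG$ is split. For complex groups, for $\mathsf{SL}_n(\mathbb H)$, or for $\mathsf{SO}(n,1)$ with $n\geq3$, there is no such root.

We remove the hypothesis on multiplicities and treat all orders.

\begin{thmA}[Density to all orders]\label{A}
Assume that $\rho(\Gamma)$ is Zariski-dense and that $v$ has full variation, and let $k\geq0$.
\begin{enumerate}
\item The vectors $j^k\lambda^\g$, for loxodromic $\g$, span a dense subgroup of $\fa^{k+1}$. So do the defects $j^k\lambda^{\g\eta}-j^k\lambda^\g-j^k\lambda^\eta$, for loxodromic $\g$, $\eta$ and $\g\eta$.
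\item The smallest closed cone containing the vectors $j^k\lambda^\g$ is convex and has non-empty interior in $\fa^{k+1}$.
\item For every $\psi$ in the interior of $(\mathcal L_\rho)^*$, the convex set $\mathbb V^\psi_v$ has non-empty interior in $\fa$.
\end{enumerate}
\end{thmA}

Full variation is necessary as soon as $k\geq1$. Theorem \ref{A} is a special case of Theorem \ref{closure}, which allows any number of parameters and assumes nothing on the variation. It states that the closure of the group spanned by the jets is always a vector space, and computes it from the jets of the adjoint traces. For instance, at any point of Teichm\"uller space, every $k$-jet of a function is a limit of jets of integer combinations of geodesic length functions (Corollary \ref{several}).

\subsection{Cross ratios in non-reductive groups}\label{s.introB}

The $k$-jet of $(\rho_t)$ is a morphism into $\sG(\R[t]/t^{k+1})$, which is not reductive for $k\geq1$. We therefore prove a density theorem in an arbitrary Zariski-connected real-algebraic group $\sL$.

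Fix $g\in\sL$ with hyperbolic part $\exp X$, and let $\fl_s$ be the $s$-eigenspace of $\ad X$ in the Lie algebra $\fl$. Let $\sZ$ be the centralizer of $X$, let $\sN^\pm=\exp\bigoplus_{\pm s>0}\fl_s$, and let $\Omega=\sN^-\sZ\sN^+$ be the \emph{big cell of $g$}. Each $h\in\Omega$ has a well-defined component $z(h)\in\sZ$. When $h_1$, $h_2$ and $h_1h_2$ lie in $\Omega$, their \emph{cross ratio} is
$$\crs(h_1,h_2)=z(h_1)^{-1}z(h_1h_2)z(h_2)^{-1}\in\sZ .$$

\begin{thmA}\label{B}
Let $\Lambda$ be a Zariski-dense sub-semigroup of $\sL$ and let $g\in\Lambda$. The closed subgroup of $\sZ$ generated by the cross ratios of elements of $\Lambda$ has Lie algebra
$$\fz^\sharp:=\sum_{s>0}[\fl_s,\fl_{-s}].$$
\end{thmA}

For reductive $\sL$ and loxodromic $g$, density theorems of this kind are due to Benoist \cite{Ben2}, Quint \cite{Quint}, Guivarc'h--Raugi \cite{GR}, Winter \cite{Winter} and, most recently, Grama--Quint--Xiao \cite{GQX}, who also build cross ratios from the big cell.

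The closest argument to ours is Oh--Sarkar's proof \cite{OS} of Benoist's theorem. They differentiate a rectangular holonomy, obtain a Lie bracket, and conclude because limit sets do not lie in smooth hypersurfaces (Winter \cite{Winter}, Edwards--Lee--Oh \cite{ELO}). We follow the same scheme. Our contribution is to carry it out inside the big cell, with Lemma \ref{flat} in place of the statement on limit sets. This needs neither a compact flag manifold nor a Schottky coding, so reductivity can be dropped.

\subsection{Kernels of pressure forms}

Let now $\Gamma$ be a non-elementary word-hyperbolic group, let $\rho$ be $\theta$-Anosov, and let $\psi\in(\fa_\theta)^*$ be a length functional for $\rho$. Bridgeman--Canary--Labourie--Sambarino \cite{BCLS} attach to $\psi$ a semi-definite \emph{pressure form} $\PP^\psi_\rho$.

If $\g$ has infinite order, $\psi\circ\lambda$ has a gradient $F_\psi(\rho(\g))\in\fg$ at $\rho(\g)$ for the Killing form. It is a conjugate of the vector dual to $\psi$ (\S\ref{s.lie}). Consider the $\Gamma$-module
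$$\fk^\psi_\rho=\big\{Y\in\fg:\big(F_\psi(\rho(\g)),Y\big)=0\text{ for every $\g$ of infinite order}\big\}.$$

\begin{thmA}[The kernel is a cohomology group]\label{C}
Assume that $\rho(\Gamma)$ has reductive Zariski closure, and let $v$ be tangent at $\rho$ to an analytic curve of representations, with cocycle $u$. Then
$$\PP^\psi_\rho(v)=0\quad\text{if and only if}\quad[u]\in H^1(\Gamma,\fk^\psi_\rho).$$
If $\rho(\Gamma)$ is Zariski-dense, then $\fk^\psi_\rho$ is the sum of the ideals $\fg_i$ with $\psi|\fa_i=0$. In particular, for simple $\sG$, every pressure form is definite at every Zariski-dense point.
\end{thmA}

\begin{obs}
Definiteness was proved in \cite{BCLS} for the spectral radius at irreducible generic projective Anosov representations. This covers dominant weights at Zariski-dense points, and hence groups of rank one. It was proved in \cite{BCLS2} for the first simple root on the Hitchin component of $\mathsf{PSL}_d(\R)$. In \cite[\S11]{Sam} it is obtained at Zariski-dense points when a root of multiplicity one is strictly the smallest, on some Jordan projection, among the roots in the support of $\psi$. Theorem \ref{C} has no condition on $\psi$, on multiplicities or on irreducibility. We make no claim when the Zariski closure is not reductive.
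\end{obs}

\subsection{Hitchin components}

Let $\fg$ be simple and split, and let $S$ be a closed orientable surface of genus at least two. Theorem C of \cite{Sam} concerns the degenerations of pressure forms on the Hitchin component of $S$ in types $\mathsf A$, $\mathsf B$, $\mathsf C$, $\mathsf D$ and $\mathsf G_2$. Theorem \ref{C} handles all types at once.

\begin{corN}[Theorem \ref{hitchin}]
Let $\rho$ be a Hitchin representation, conjugated so that the Lie algebra $\fh$ of its Zariski closure contains the standard principal $\mathfrak{sl}_2$. The kernel of $\PP^\psi_\rho$ is $H^1(\pi_1S,\fk)$, where $\fk$ is the largest $\fh$-submodule of $\fg$ with $\psi(\fk\cap\fa)=0$.
\end{corN}

Table \ref{t.kernel} lists these modules. In type $\mathsf D_{2n}$ it contains degenerate directions that are absent from \cite[Theorem C]{Sam}; see Remark \ref{correction}. We single out two consequences.

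\begin{corN}[Corollaries \ref{definite} and \ref{exceptional}]
In types $\mathsf F_4$, $\mathsf E_7$ and $\mathsf E_8$, the pressure form of each simple root and of each fundamental weight is a Riemannian metric on the whole Hitchin component. In type $\mathsf E_6$ this holds exactly for the four nodes moved by the diagram involution. In type $\mathsf D_{2n}$, $n\geq2$, every pressure form is degenerate at every Fuchsian point.
\end{corN}

\section{Preliminaries}

\subsection{Real-algebraic groups}

A \emph{real-algebraic group} is the group of real points of a linear algebraic group over $\R$. We use the following standard facts \cite{Borel,BQ}. The Zariski closure of a sub-semigroup is a group. In a Zariski-connected group, every non-empty open set for the usual topology is Zariski-dense. The Jordan decomposition is preserved by morphisms, and an algebraic subgroup containing an element with hyperbolic part $\exp X$ contains $\exp(\R X)$.

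\begin{thm}[Mostow \cite{Mostow}]\label{mostow}
A real-algebraic group is a semidirect product $\sH\ltimes\mathsf U$, where $\mathsf U$ is its unipotent radical and $\sH$ is reductive. Given such a splitting, every reductive algebraic subgroup is conjugated into $\sH$ by an element of $\mathsf U$.
\end{thm}

\subsection{The big cell}

Keep the notation of \S\ref{s.introB}, and write $\fl=\fn^-\oplus\fz\oplus\fn^+$ for the Lie algebras of $\sN^-$, $\sZ$ and $\sN^+$. Note that $g\in\sZ$, and that the eigenvalues of $\Ad g$ on $\fl_s$ have modulus $e^s$.

\begin{lemma}\label{cell}
The set $\Omega$ is Zariski-open in $\sL$. Each $h\in\Omega$ is uniquely a product $n^-(h)z(h)n^+(h)$, with $n^\pm(h)\in\sN^\pm$ and $z(h)\in\sZ$, and the three factors are regular functions of $h$. If $\sL'\subset\sL$ is a Zariski-connected algebraic subgroup containing $g$, then the big cell of $g$ in $\sL'$ is $\sL'\cap\Omega$, with the same factors.
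\end{lemma}

\begin{proof}
Embed $\sL$ in $\mathsf{GL}_d(\R)$ and write matrices in blocks along the eigenspaces of $X$, ordered by decreasing eigenvalue. Then $\sZ$ consists of the block-diagonal elements of $\sL$. The block-unitriangular elements of $\sL$ form two unipotent algebraic groups with Lie algebras $\fn^\pm$, which are thus $\sN^\pm$.

Block Gauss elimination gives a unique factorization, with regular factors, on the Zariski-open set $O$ where the leading block minors are non-zero. By the inverse function theorem, $\sN^-\sZ\sN^+$ is a neighborhood of the identity in $\sL$. So the three factors lie in $\sL$ on a Zariski-dense subset of $\sL\cap O$, hence on all of it. Therefore $\Omega=\sL\cap O$, and the same argument applies to $\sL'$.
\end{proof}

Since $\sZ$ normalizes $\sN^\pm$, for $h_1,h_2\in\Omega$ we have $h_1h_2\in\Omega$ if and only if $n^+(h_1)n^-(h_2)\in\Omega$, and then
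\begin{equation}\label{crformula}
\crs(h_1,h_2)=z\big(n^+(h_1)\,n^-(h_2)\big).
\end{equation}

\subsection{Proximal elements of $\sG$}\label{s.lie}

Let $(\cdot,\cdot)$ be the Killing form and $\Delta$ the set of simple restricted roots. For a non-empty $\theta\subset\Delta$ put $\fa_\theta=\bigcap_{\sigma\notin\theta}\ker\sigma$. Let $\sZ_\theta$ be the centralizer of $\fa_\theta$ and $\sP_\theta\supset\sZ_\theta$ the standard parabolic subgroup, so that $\fg=\fu^-_\theta\oplus\fz_\theta\oplus\fu^+_\theta$ and $\fp_\theta=\fz_\theta\oplus\fu^+_\theta$. Let $\beta:\fg\to\fa_\theta$ be the orthogonal projection and put $\lambda_\theta=\beta\circ\lambda$. A form $\psi\in(\fa_\theta)^*$ is identified with $\psi\circ\beta=(a_\psi,\cdot)$, where $a_\psi\in\fa_\theta$.

An element $g$ is \emph{$\theta$-proximal} if $\sigma(\lambda(g))>0$ for all $\sigma\in\theta$. The centralizer of $\lambda(g)$ is then contained in $\sZ_\theta$. We call $p\in\sP_\theta$ \emph{attracting} if $\Ad p$ has spectral radius $<1$ on $\fg/\fp_\theta$. The following facts are standard \cite{Ben1,BQ}. The $\theta$-proximal elements form an open set, on which $\lambda_\theta$ is analytic. There is a Lie group morphism $b:\sP_\theta\to\fa_\theta$ with differential $\beta|\fp_\theta$. Every attracting $p$ is $\theta$-proximal and satisfies
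\begin{equation}\label{lambdab}
\lambda_\theta(p)=b(p).
\end{equation}

For $\theta$-proximal $g$, write its hyperbolic part as $q\exp(\lambda(g))q^{-1}$ and set
$$F_\psi(g)=\Ad(q)a_\psi .$$
This does not depend on $q$. It is equivariant under conjugation, fixed by $\Ad g$, and unchanged when $g$ is replaced by a positive power. It is Goldman's variation function \cite{Goldman} of $\psi\circ\lambda$:
\begin{equation}\label{gradient}
\frac{\partial}{\partial t}\Big|_{t=0}\psi\big(\lambda(e^{tY}g)\big)=\big(F_\psi(g),Y\big)\qquad(Y\in\fg).
\end{equation}
To check this, assume that $q$ is the identity. Both sides vanish on the image of $1-\Ad g$, which contains $\fu_\theta^\pm$, and they agree on $\fz_\theta$ by \eqref{lambdab}. For any cocycle $u$ over $\Ad\rho$ we accordingly put $\dd\psi^\g(u)=(F_\psi(\rho(\g)),u(\g))$. This vanishes when $u$ is a coboundary.

\subsection{Anosov representations and pressure forms}

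Let $\Gamma$ be a non-elementary word-hyperbolic group and let $\rho$ be $\theta$-Anosov \cite{Lab,GW}. Then $\rho(\g)$ is $\theta$-proximal exactly when $\g$ has infinite order. A \emph{length functional} is a form $\psi\in(\fa_\theta)^*$ that is positive on the non-zero vectors of the closed cone spanned by $\lambda_\theta(\rho(\Gamma))$. We only need one property of pressure forms.

\begin{thm}[{\cite{BCLS}; see \cite[\S2]{Sam}}]\label{livsic}
Let $v$ be tangent at $\rho$ to an analytic curve of representations, with cocycle $u$, and let $\psi$ be a length functional. Then $\PP^\psi_\rho(v)=0$ if and only if there is $c\in\R$ such that $\dd\psi^\g(u)=c\,\psi^\g(\rho)$ for all $\g$ of infinite order.
\end{thm}

The constant $c$ is then minus the logarithmic derivative of the $\psi$-entropy along $v$.

\part{Cross ratios in real-algebraic groups}

\section{Two lemmas on contractions}

Reading off the dominant term along the powers of one element is a classical device in this subject; see \cite[Chapter 7]{BQ} and \cite[\S10]{Sam}. In the form below it is not necessary to know which term dominates, and this is why multiplicities play no role.

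\begin{lemma}\label{flat}
Let $T$ be an automorphism of a finite-dimensional real vector space $E$, with spectral radius $<1$, and let $\mathcal Y\subset E$ be Zariski-dense. Let $f$ be a smooth function near $0$ such that, for each $y\in\mathcal Y$, one has $f(T^ny)=0$ for all large $n$. Then the Taylor series of $f$ at $0$ vanishes.
\end{lemma}

\begin{proof}
Split $E=\bigoplus_jE_j$ into $T$-invariant subspaces, the eigenvalues on $E_j$ having modulus $e^{-s_j}$ with $s_j>0$. Grade the polynomials on $E$ by giving weight $s_j$ to $E_j^*$. Only finitely many monomials have weight below a given bound. The space $\mathcal P_s$ of polynomials of weight $s$ is preserved by $P\mapsto P\circ T$, and all the eigenvalues of this operator on $\mathcal P_s$ have modulus $e^{-s}$.

Suppose that the Taylor series is not zero, and let $P\in\mathcal P_s$ be its non-zero component of lowest weight. Choose $N$ with $N\min_js_j>s$. By Taylor's formula, $f(y)=P(y)+Q(y)+O(\|y\|^N)$, where $Q$ is a polynomial whose components have weight $>s$. Hence $e^{sn}(f-P)(T^ny)\to0$ for every $y\in E$. For $y\in\mathcal Y$ it follows that
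$$\alpha_n:=e^{sn}P(T^ny)\longrightarrow0 .$$

On the other hand, $\alpha_n=\sum_ip_i(n)\zeta_i^n$ for all $n\geq0$, with polynomials $p_i$ and distinct $\zeta_i$ of modulus one. Such a sequence tends to $0$ only if all the $p_i$ vanish. Indeed, one divides by the highest power of $n$ that occurs, and uses that the Ces\`aro means of $|\sum_ic_i\zeta_i^n|^2$ tend to $\sum_i|c_i|^2$. Thus $P(y)=\alpha_0=0$ for all $y\in\mathcal Y$, which contradicts Zariski density.
\end{proof}

The second lemma is a version, for the big cell of $g\in\sL$, of Benoist's estimates on products of proximal elements \cite{Ben1}.

\begin{lemma}\label{products}
Let $h_1,\dots,h_r\in\Omega$, and let $w_1,\dots,w_r\in\sZ$ be such that each $\Ad w_i$ has spectral radius $<1$ on $\fn^-$. For large $n$, the product $w_1^nh_1\cdots w_r^nh_r$ is conjugate in $\sL$ to an element of
$$w_1^nz_{1,n}\cdots w_r^nz_{r,n}\,\sN^+,$$
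where $z_{i,n}\in\sZ$ and $z_{i,n}\to z(h_i)$.
\end{lemma}

\begin{proof}
Choose a closed ball $B$ about $0$ in $\fn^-$ with $h_i\exp B\subset\Omega$ for all $i$. For $y\in B$ put $T_{i,n}(y)=\Ad(w_i^n)\log n^-(h_ie^y)$, so that
$$w_i^nh_ie^y\in e^{T_{i,n}(y)}\,w_i^n\,z(h_ie^y)\,\sN^+ .$$
The maps $T_{i,n}$ tend to $0$ uniformly on $B$. For large $n$, Brouwer's theorem thus gives a fixed point $y_r\in B$ of $T_{1,n}\circ\dots\circ T_{r,n}$. Set $y_{i-1}=T_{i,n}(y_i)$. Then $y_0=y_r$, and every $y_i$ tends to $0$ with $n$. Put $z_{i,n}=z(h_ie^{y_i})$. Applying the displayed relation for $i=r,\dots,1$ shows that $e^{-y_0}w_1^nh_1\cdots w_r^nh_re^{y_0}$ has the required form.
\end{proof}

\section{Theorem \ref{B}: the group of cross ratios}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mathsf C$ be the closed subgroup in the statement and $\mathfrak c$ its Lie algebra. Since $\Lambda\cap\Omega$ is Zariski-dense in $\Omega$, the sets $n^\pm(\Lambda\cap\Omega)$ are Zariski-dense in $\sN^\pm$.

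Let $\xi\in\fz^*$ vanish on $\mathfrak c$. As $\mathsf C$ is an embedded submanifold of $\sZ$, there is a smooth function $\Phi$, defined near the identity of $\sZ$, which vanishes on $\mathsf C$ and has differential $\xi$ at the identity. Fix $h_1\in\Lambda\cap\Omega$, put $\nu=n^+(h_1)$, and define
$$f(y)=\Phi\big(z(\nu e^y)\big)\qquad\text{for $y$ near $0$ in }\fn^- .$$
Let $T=\Ad g|\fn^-$. Take $h_2\in\Lambda\cap\Omega$ and put $y=\log n^-(h_2)$. Then $g^nh_2\in\Lambda\cap\Omega$ and $n^-(g^nh_2)=\exp(T^ny)$. For large $n$ we have $\nu\exp(T^ny)\in\Omega$, so \eqref{crformula} gives
$$z\big(\nu\exp(T^ny)\big)=\crs(h_1,g^nh_2)\in\mathsf C .$$
Hence $f(T^ny)=0$ for large $n$, and Lemma \ref{flat} yields $\dd_0f=0$.

We compute this differential. One has $z(\nu e^y)=z(e^{\Ad(\nu)y}\nu)=z(e^{\Ad(\nu)y})$, and the differential of $z$ at the identity is the projection $\pi_\fz:\fl\to\fz$. Therefore
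$$\xi\big(\pi_\fz(\Ad(\nu)y)\big)=0\qquad\text{for all }y\in\fn^- .$$
This identity is polynomial in $\nu$ and holds on a Zariski-dense subset of $\sN^+$, so it holds on $\sN^+$. Differentiating in $\nu$ gives $\xi(\pi_\fz[x,y])=0$ for all $x\in\fn^+$ and $y\in\fn^-$. So $\xi$ vanishes on $\fz^\sharp$, and we conclude that $\fz^\sharp\subset\mathfrak c$.

For the other inclusion, let $\sL^\sharp$ be the algebraic subgroup generated by $\sN^\pm$. Its Lie algebra is generated by $\fn^\pm$ \cite[\S7]{Borel}. By the Jacobi identity $[\fz,\fz^\sharp]\subset\fz^\sharp$, so this Lie algebra is $\fn^-\oplus\fz^\sharp\oplus\fn^+$. By \eqref{crformula}, all cross ratios lie in the closed group $\sZ\cap\sL^\sharp$, whose Lie algebra is $\fz^\sharp$.
\end{proof}

\part{Jets of Jordan projections, pressure}

\section{Jet groups}\label{s.jets}

Fix $m\geq1$ and $k\geq0$. Let $R$ be the algebra of $k$-jets at $0$ of real functions of $t_1,\dots,t_m$, and let $I$ be its maximal ideal. The group $\hat\sG=\sG(R)$ consists of the $k$-jets at $0$ of smooth maps $\R^m\to\sG$. It is a Zariski-connected real-algebraic group with Lie algebra $\fg\otimes R$, and
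$$\hat\sG=\sG\ltimes\exp(\fg\otimes I),$$
where $\sG$ is the group of constant jets and the second factor is the unipotent radical. The \emph{base point} of $g\in\hat\sG$ is its value $\dot g\in\sG$ at $0$. For $m=k=1$ this is the affine group $\sG\ltimes\fg$, where the variation of $\lambda$ is a component of the Margulis invariant \cite{Sam,Ghosh}.

Fix $\theta$, and call $g$ $\theta$-proximal if $\dot g$ is. Composing jets with $\lambda_\theta$ defines a conjugation-invariant map $\hat\lambda$ from $\theta$-proximal jets to $\fa_\theta\otimes R$. Composing with $b$ defines a morphism $\hat b:\sP_\theta(R)\to\fa_\theta\otimes R$, whose differential is the restriction of $\hat\beta=\beta\otimes\mathrm{id}$. Being attracting is an open condition in $\sP_\theta$, so \eqref{lambdab} gives
\begin{equation}\label{hatlambdab}
\hat\lambda(p)=\hat b(p)\qquad\text{if $p\in\sP_\theta(R)$ and $\dot p$ is attracting.}
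\end{equation}

\subsection{Zariski closures}

For $m=k=1$ and Zariski-dense base points, the next lemma should be compared with \cite[\S6]{Sam} and with the result of Ghosh recalled there.

\begin{lemma}\label{levi}
Let $\Lambda\subset\hat\sG$ be a semigroup whose set of base points has reductive Zariski closure $\sH$. After conjugation by an element of $\exp(\fg\otimes I)$, the Zariski closure of $\Lambda$ is $\sL=\sH\ltimes\exp\fv$, for some $\sH$-invariant subalgebra $\fv\subset\fg\otimes I$. Moreover, each $g\in\sL$ is conjugate under $\exp\fv$ to an element whose hyperbolic part is that of $\dot g$.
\end{lemma}

\begin{proof}
The base point map is a surjective morphism of algebraic groups $\sL\to\sH$ with unipotent kernel. This kernel is therefore the unipotent radical of $\sL$, and a reductive complement $\sH'$ maps isomorphically onto $\sH$. By Theorem \ref{mostow} applied in $\hat\sG$, an element of $\exp(\fg\otimes I)$ conjugates $\sH'$ into $\sG$. It does not change base points, so it conjugates $\sH'$ onto $\sH$. For the last claim, apply Theorem \ref{mostow} in $\sL$ to the Zariski closure of the group generated by the hyperbolic part of $g$, which is a torus.
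\end{proof}

\subsection{Additivity defects}

We say that $g\in\hat\sG$ is \emph{normalized} if it is $\theta$-proximal and its hyperbolic part is the constant jet $\exp X$, with $X=\lambda(\dot g)$. The big cell $\Omega=\sN^-\sZ\sN^+$ of such a $g$ in $\hat\sG$ satisfies
$$\sZ\subset\sZ_\theta(R),\qquad\sN^+\subset\ker\hat b,\qquad\fu^-_\theta\otimes R\subset\fn^-,\qquad\hat\beta(\fn^\pm)=0 .$$

\begin{prop}\label{limit}
Let $g$ be normalized, and let $w_i\in\sZ$ and $h_i\in\Omega$ be as in Lemma \ref{products}. Then $\g_n=w_1^nh_1\cdots w_r^nh_r$ is $\theta$-proximal for large $n$, and
$$\hat\lambda(\g_n)-n\sum_i\hat\lambda(w_i)\longrightarrow\sum_i\hat b\big(z(h_i)\big).$$
\end{prop}

\begin{proof}
By Lemma \ref{products}, $\g_n$ is conjugate to $p_n=z_n\nu_n\in\sP_\theta(R)$, where $\nu_n\in\sN^+$ and $z_n=w_1^nz_{1,n}\cdots w_r^nz_{r,n}$. The norm of $\Ad z_n$ on $\fn^-$ tends to $0$, and $\fn^-$ contains $\fu_\theta^-\otimes R$. So $\dot z_n$ is attracting for large $n$, and each $\dot w_i$ is attracting for the same reason.

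The operator $\Ad\dot z_n$ preserves the grading by $\ad X$, while $\Ad\dot\nu_n-1$ strictly raises it. Hence $\dot p_n$ and $\dot z_n$ have the same eigenvalues on $\fg/\fp_\theta$, and $\dot p_n$ is attracting. By \eqref{hatlambdab},
$$\hat\lambda(\g_n)=\hat b(p_n)=n\sum_i\hat\lambda(w_i)+\sum_i\hat b(z_{i,n}),$$
and the result follows.
\end{proof}

\begin{cor}\label{defects}
Let $\Lambda\subset\hat\sG$ be a semigroup with Zariski-connected Zariski closure $\sL$, and let $g\in\Lambda$ be normalized. Let $\mathcal C\subset\fa_\theta$ be an open cone containing $\lambda_\theta(\dot g)$, and let $\Lambda_{\mathcal C}$ be the set of $\theta$-proximal $\g\in\Lambda$ with $\lambda_\theta(\dot\g)\in\mathcal C$. Then the closed subgroup $D$ generated by
$$\big\{\hat\lambda(\g\eta)-\hat\lambda(\g)-\hat\lambda(\eta):\ \g,\eta,\g\eta\in\Lambda_{\mathcal C}\big\}$$
contains $\hat\beta([\fl,\fl])$.
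\end{cor}

\begin{proof}
Let $h_1$, $h_2$ and $h_1h_2$ lie in $\Lambda\cap\Omega$, and put $\g=g^nh_1$ and $\eta=h_2g^n$. Then $\eta$ is conjugate to $g^nh_2$, and $\g\eta$ is conjugate to $g^{2n}h_1h_2$. By Proposition \ref{limit} with $r=1$, the three elements lie in $\Lambda_{\mathcal C}$ for large $n$, and their defect converges to $\hat b(\crs(h_1,h_2))$.

By Lemma \ref{cell}, these are the cross ratios of $\Lambda$ in $\sL$. From here on let $\fz$, $\fz^\sharp$ and $\fn^\pm$ refer to $\sL$. Theorem \ref{B} gives $D\supset\hat b(\exp\fz^\sharp)=\hat\beta(\fz^\sharp)$. Finally, $[\fl,\fl]\subset\fn^-+[\fz,\fz]+\fz^\sharp+\fn^+$. The map $\hat\beta$ vanishes on $\fn^\pm$, and it vanishes on $[\fz,\fz]$ because $\hat b$ is a morphism to an abelian group.
\end{proof}

\section{Theorem \ref{A}: the closure of the jet spectrum}

In this section $\theta=\Delta$. We fix a morphism $\hat\rho:\Gamma\to\hat\sG$ whose base point $\rho$ has Zariski-dense image. It need not come from an actual family of representations. Loxodromic elements exist by \cite[Theorem 6.36]{BQ}.

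Let $\K_i$ be the commutant of the adjoint representation on $\fg_i$. It is $\C$ if $\fg_i$ is a complex Lie algebra, and $\R$ otherwise. The group $\hat\sG$ acts on $\fg_i\otimes R$, which is a free module over $\K_i\otimes R$. Let $R_i\subset\K_i\otimes R$ be the $\K_i$-span of the traces of the operators $\Ad\hat\rho(\g)$ on this module, and put
$$E=\bigoplus_i\fa_i\otimes\re R_i\ \subset\ \fa\otimes R .$$
The spaces $R_i$ are an infinitesimal analogue of Vinberg's rings of definition \cite{Vinberg}.

\begin{thm}\label{closure}
The closed subgroup generated by the vectors $\hat\lambda(\hat\rho(\g))$, for loxodromic $\g$, is $E$. The same holds for their additivity defects, even if one only uses elements with $\lambda^\g(\rho)$ in a given open cone that contains the Jordan projection of some loxodromic element. The smallest closed cone containing the vectors $\hat\lambda(\hat\rho(\g))$ is convex, with non-empty interior in $E$.
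\end{thm}

\begin{proof}
Conjugation changes neither the traces nor $\hat\lambda$. By Lemma \ref{levi} we may assume that the Zariski closure of $\hat\rho(\Gamma)$ is $\sL=\sG\ltimes\exp\fv$, which is Zariski-connected.

\emph{Step 1: the Lie algebra $\fl$.} The $\fg$-modules $\fg_i$ are irreducible and pairwise non-isomorphic, and $\fl$ is a $\fg$-submodule of $\fg\otimes R=\bigoplus_i\fg_i\otimes_{\K_i}(\K_i\otimes R)$. Hence
$$\fl=\bigoplus_i\fg_i\otimes_{\K_i}R_i'$$
for some $\K_i$-subspaces $R_i'$ containing $1$. Since $\fl$ is a Lie algebra, each $R_i'$ is a subalgebra. Since $1\in R_i'$, we have $[\fl,\fl]=\fl$.

We claim that $R_i'=R_i$. In a $\K_i$-basis of $\fg_i$ the matrices of $\Ad\sL$ have entries in $R'_i$, so $R_i\subset R'_i$. Conversely, by Zariski density the trace of every element of $\sL$ lies in $R_i$. Take $Y\in\fg_i$, $r\in R'_i$ and $h\in\sG$. Differentiating the trace along $s\mapsto\exp(sY\otimes r)h$ gives
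$$r\cdot\tr_{\K_i}\big(\ad Y\circ\Ad h\big)\in R_i .$$
The scalar factor is non-zero for some $Y$ and $h$, because its derivative in $h$ at the identity is the Killing form of $\fg_i$ over $\K_i$. This proves the claim.

It follows that $\hat\beta(\fl)=E$. This is clear on the factors with $\K_i=\R$. If $\K_i=\C$, then $\fg_i$ is the sum of $\fa_i\otimes\C$ and of complex root spaces. The map $\beta$ kills the root spaces and is the real part on $\fa_i\otimes\C$, so $\hat\beta(\fg_i\otimes_\C R_i)=\fa_i\otimes\re R_i$.

\emph{Step 2: the closed subgroup.} By Lemma \ref{levi}, and since $\sG\subset\sL$, every loxodromic element of $\sL$ is conjugate in $\sL$ to a normalized element $w$. Write $w=e^Y\dot w$ with $Y\in\fv$. Both $w$ and $\dot w$ commute with $\exp\lambda(\dot w)$, so $Y\in\fz_\Delta\otimes R$. Thus
$$\hat\lambda(w)=\hat b(w)=\hat\beta(Y)+\lambda(\dot w)\in\hat\beta(\fl)=E .$$
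So all the groups in the statement are contained in $E$. Conversely, conjugate $\hat\rho$ in $\sL$ so that a loxodromic element with Jordan projection in the given cone becomes normalized. By Corollary \ref{defects}, the defects generate a closed group containing $\hat\beta([\fl,\fl])=E$.

\emph{Step 3: the cone.} Let $g_1,g_2\in\hat\rho(\Gamma)$ be loxodromic, and write $g_i=q_iw_iq_i^{-1}$ with $q_i\in\sL$ and $w_i$ normalized. All normalized loxodromic elements have the same $\sZ$, $\sN^\pm$ and $\Omega$. By Zariski density there are $f_1,f_2\in\hat\rho(\Gamma)$ such that $h_1=q_1^{-1}f_1q_2$ and $h_2=q_2^{-1}f_2q_1$ lie in $\Omega$. For positive integers $n_1$ and $n_2$, the element $\g_n=g_1^{n_1n}f_1g_2^{n_2n}f_2$ is conjugate to $w_1^{n_1n}h_1w_2^{n_2n}h_2$. By Proposition \ref{limit},
\begin{equation}\label{convex}
\frac1n\hat\lambda(\g_n)\longrightarrow n_1\hat\lambda(g_1)+n_2\hat\lambda(g_2).
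\end{equation}
Hence the cone is convex. It spans $E$ by Step 2, so it has non-empty interior in $E$.
\end{proof}

Assume now that $k\geq1$. Write $\hat\rho(\g)=\exp(Y_\g)\rho(\g)$ with $Y_\g\in\fg\otimes I$. The linear part of $Y_\g$ is $\sum_ju_j(\g)t_j$, where $u_1,\dots,u_m$ are cocycles.

\begin{cor}\label{several}
If for every $i$ the classes $[\pi_iu_1],\dots,[\pi_iu_m]\in H^1(\Gamma,\fg_i)$ are linearly independent over $\K_i$, then $E=\fa\otimes R$. When $k=1$, independence over $\R$ is necessary and sufficient.
\end{cor}

\begin{proof}
Conjugate $\hat\rho$ as in the previous proof; this changes the $u_j$ by coboundaries. Let $W_i\subset\bigoplus_j\K_it_j$ be the space of linear parts of elements of $R_i$. Since $Y_\g\in\fl$, we have $\sum_j\pi_iu_j(\g)t_j\in\fg_i\otimes_{\K_i}W_i$. So if a form $t_j\mapsto c_j\in\K_i$ vanishes on $W_i$, then $\sum_jc_j\pi_iu_j=0$. Independence over $\K_i$ thus forces $W_i=\bigoplus_j\K_it_j$. A subalgebra that contains $1$ and realizes all linear parts is the whole of $\K_i\otimes R$.

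If $k=1$, then $R_i=\K_i\oplus W_i$. A real form that vanishes on $\re W_i$ vanishes on $W_i$, so independence over $\R$ suffices. Conversely, by \eqref{gradient}, a real relation between the classes $[\pi_iu_j]$ gives the same relation between the vectors $\pi_i\,\dd\lambda^\g(u_j)$, for every loxodromic $\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $m=1$, and let $\hat\rho$ be the $k$-jet of $(\rho_t)$. Full variation says that each class $[\pi_iu]$ is non-zero, so $E=\fa\otimes R$ by Corollary \ref{several} (for $k=0$ this equality is trivial). The first two items are then contained in Theorem \ref{closure}.

For the third item take $k=1$. By \eqref{convex}, for loxodromic $\g_1$ and $\g_2$ the closed set $\mathbb V^\psi_v$ contains the points
$$\frac{n_1\dd\lambda^{\g_1}(v)+n_2\dd\lambda^{\g_2}(v)}{n_1\psi^{\g_1}(\rho)+n_2\psi^{\g_2}(\rho)} .$$
These are dense in the segment joining the normalized variations of $\g_1$ and $\g_2$, so $\mathbb V^\psi_v$ is convex. If its interior were empty, it would lie in an affine hyperplane $\{\varphi=c\}$ with $\varphi\neq0$. Then $\varphi(\dd\lambda^\g(v))=c\,\psi(\lambda^\g(\rho))$ for all loxodromic $\g$, which contradicts the first item.
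\end{proof}

\section{Theorem \ref{C}: the kernel of a pressure form}

Let $\Gamma$ be a non-elementary word-hyperbolic group, let $\rho$ be $\theta$-Anosov with reductive Zariski closure $\sH$, and let $\psi$ be a length functional. Since $F_\psi$ is equivariant, $\fk^\psi_\rho$ is an $\sH$-submodule of $\fg$. It has an invariant complement, so $H^1(\Gamma,\fk^\psi_\rho)$ is a subspace of $H^1(\Gamma,\fg)$.

\begin{thm}\label{kernel}
For any cocycle $u:\Gamma\to\fg$, integrable or not, the following are equivalent:
\begin{enumerate}
\item[(i)] there is $c\in\R$ with $\dd\psi^\g(u)=c\,\psi^\g(\rho)$ for all $\g$ of infinite order;
\item[(ii)] $\dd\psi^\g(u)=0$ for all $\g$ of infinite order;
\item[(iii)] $[u]\in H^1(\Gamma,\fk^\psi_\rho)$.
\end{enumerate}
\end{thm}

\begin{proof}
The definition of $\fk^\psi_\rho$ shows that (iii) implies (ii), and (ii) clearly implies (i). Assume (i).

Take $m=k=1$ in \S\ref{s.jets} and put $\hat\rho(\g)=\exp(tu(\g))\rho(\g)$. By Lemma \ref{levi}, after adding a coboundary to $u$, the Zariski closure of $\hat\rho(\Gamma)$ is $\sH\ltimes\exp(tU)$. Here $U\subset\fg$ is an $\sH$-submodule containing the values of $u$. We will show that $U\subset\fk^\psi_\rho$.

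Let $\sH^0$ be the Zariski identity component of $\sH$ and put $\Gamma_0=\rho^{-1}(\sH^0)$. This subgroup has finite index, and $\Lambda=\hat\rho(\Gamma_0)$ is Zariski-dense in the Zariski-connected group $\sL=\sH^0\ltimes\exp(tU)$. Define a linear form on $\fa_\theta\otimes R$ by
$$\ell(a+ta')=\psi(a')-c\,\psi(a).$$
By (i) and \eqref{gradient}, $\ell\circ\hat\lambda$ vanishes on the $\theta$-proximal elements of $\Lambda$.

Given $\g\in\Gamma_0$ of infinite order, we may assume that $g=\hat\rho(\g)$ is normalized. To achieve this we first conjugate by an element of $\exp(tU)$, which preserves $\sL$. We then conjugate by an element of $\sG$, which moves $\sH$, $U$ and $F_\psi(\rho(\g))$ simultaneously. After this, $F_\psi(\rho(\g))=a_\psi$, and $X=\lambda(\rho(\g))$ lies in $\fh$.

\emph{Step 1: $c=0$.} The group $\Gamma_0$ contains a non-abelian free group, so we can take $\g$ to be a commutator in $\Gamma_0$. Then $g$ lies in the algebraic derived group of $\sL$, whose Lie algebra is $[\fl,\fl]$. Hence $X\in[\fl,\fl]$. By Corollary \ref{defects}, $\ell\circ\hat\beta$ vanishes on $[\fl,\fl]$. Therefore $0=\ell(\hat\beta(X))=-c\,\psi^\g(\rho)$. Since $\psi^\g(\rho)>0$, we get $c=0$.

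\emph{Step 2: $U\subset\fk^\psi_\rho$.} Now let $\g\in\Gamma_0$ be any element of infinite order. Proposition \ref{limit}, applied to $g^nh$, gives
$$\ell\big(\hat b(z(h))\big)=0\qquad\text{for all }h\in\Lambda\cap\Omega .$$
Since $c=0$, the restriction of $\ell\circ\hat b$ to $\sZ$ is the function $\exp(tY)z_0\mapsto(a_\psi,Y)$, where $z_0\in\sZ_\theta$ and $Y\in\fz_\theta$. This function is regular. By Lemma \ref{cell} and Zariski density, $\ell\circ\hat b\circ z$ vanishes on all of $\sL\cap\Omega$.

Evaluating at $\exp(tY)$ shows that $a_\psi$ is orthogonal to every $Y\in U$ with $[X,Y]=0$. The space $U$ is $\ad X$-invariant, and $a_\psi$ is orthogonal to the eigenspaces of $\ad X$ with non-zero eigenvalue. Hence $F_\psi(\rho(\g))=a_\psi$ is orthogonal to $U$. Every element of infinite order of $\Gamma$ has a positive power in $\Gamma_0$, with the same $F_\psi$. Thus $U\subset\fk^\psi_\rho$.
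\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The equivalence follows from Theorems \ref{livsic} and \ref{kernel}. If $\sH=\sG$, then $\fk^\psi_\rho$ is an ideal. A simple ideal $\fg_i$ is orthogonal to a conjugate of $a_\psi$ if and only if it is orthogonal to $a_\psi$, that is, if and only if $\psi|\fa_i=0$.
\end{proof}

\part{Hitchin components}

\section{Degenerations in all types}

\subsection{Necessary facts}

Let $\fg$ be simple and split, let $\sG$ be the group of real points of its adjoint group, and take $\theta=\Delta$. Choose Chevalley generators $x_\sigma,y_\sigma,h_\sigma$ for $\sigma\in\Delta$. Let $h_0=\sum_\sigma r_\sigma h_\sigma$ be the vector on which every simple root equals $2$. Together with $x=\sum_\sigma x_\sigma$ and $y=\sum_\sigma r_\sigma y_\sigma$, it spans the \emph{standard principal} $\mathfrak{sl}_2$, denoted by $\fs$. The centralizer of $h_0$ is $\fa$.

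By Kostant \cite{Kostant}, $\fg=\bigoplus_e\fg^{(e)}$, where $e$ runs over the exponents and $\fg^{(e)}$ is the isotypic component of the $\fs$-module of dimension $2e+1$. Put $\kt^e=\fg^{(e)}\cap\fa$. This is a line, called a \emph{Kostant line} in \cite{Sam}, with one exception: in type $\mathsf D_{2n}$ the space $\kt^{2n-1}$ is a plane. The $\fs$-submodules of $\fg^{(e)}$ are the modules $\langle W\rangle$ generated by the subspaces $W\subset\kt^e$, and $\langle W\rangle\cap\fa=W$.

Each involution of the Dynkin diagram defines an automorphism $\tau$ of $\fg$ that permutes the generators. We write $\fg=\Fix\tau\oplus\fq_\tau$ for its eigenspaces. Such involutions exist in types $\mathsf A_n$ ($n\geq2$), $\mathsf D_n$ and $\mathsf E_6$, and $\mathsf D_4$ has three of them.

The Hitchin component of $S$ is a smooth manifold of classes of reductive representations, with tangent spaces $H^1(\pi_1S,\fg)$ \cite{Hitchin}. Its points are $\Delta$-Anosov \cite{Lab,FG,GW}. Their Zariski closures were classified by Guichard in types $\mathsf A$, $\mathsf B$, $\mathsf C$ and $\mathsf G_2$, and by Sambarino in general.

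\begin{thm}[\cite{SamZ}]\label{zariski}
Let $\fh$ be the Lie algebra of the Zariski closure of a Hitchin representation. Up to conjugation, the semisimple part of $\fh$ is $\fg$, or $\fs$, or some $\Fix\tau$, or, in types $\mathsf B_3$, $\mathsf D_4$ and $\mathsf A_6$, the subalgebra $\fg^{(1)}\oplus\fg^{(5)}$ of type $\mathsf G_2$.
\end{thm}

Each of these subalgebras contains $\fs$, whose centralizer is trivial. So the reductive algebra $\fh$ is semisimple, and we may assume that it belongs to this list. We also use the classical branching rules. The space $\fq_\tau$ is an irreducible $\Fix\tau$-module. Under the subalgebra of type $\mathsf G_2$, the space $\fg^{(3)}$ is one copy of the $7$-dimensional representation in types $\mathsf B_3$ and $\mathsf A_6$, and two copies in type $\mathsf D_4$. In type $\mathsf A_6$ the remaining summand is $\fq_\tau$, which stays irreducible, of dimension $27$.

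\subsection{The kernel}

Given $\psi\in\fa^*$, put $\fk^e=\langle\kt^e\cap\ker\psi\rangle$. Put $\fq_\tau^\psi=\fq_\tau$ if $\psi\circ\tau=\psi$, and $\fq_\tau^\psi=0$ otherwise.

\begin{thm}\label{hitchin}
Let $\rho$ be a Hitchin representation with $\fh$ as above, and let $\psi$ be a length functional for $\rho$. The kernel of $\PP^\psi_\rho$ is $H^1(\pi_1S,\fk)$, where $\fk$ is the largest $\fh$-submodule of $\fg$ with $\psi(\fk\cap\fa)=0$. This module is given in Table \ref{t.kernel}.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
$\fh$ & type of $\fg$ & $\fk$\\\hline
$\fg$ & any & $0$\\
$\fs$ & any & $\bigoplus_e\fk^e$\\
$\Fix\tau$ & $\mathsf A_n$, $\mathsf D_n$, $\mathsf E_6$ & $\fq^\psi_\tau$\\
type $\mathsf G_2$ & $\mathsf B_3$, $\mathsf D_4$ & $\fk^3$\\
type $\mathsf G_2$ & $\mathsf A_6$ & $\fk^3\oplus\fq^\psi_\tau$
\end{tabular}
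\medskip
\caption{The module $\fk$ in Theorem \ref{hitchin}.}\label{t.kernel}
\end{table}

\begin{proof}
The centralizer $\fh\cap\fa$ of $h_0$ in $\fh$ is a split Cartan subalgebra of $\fh$. Decomposing $x\in\fh$ into weight vectors for $\fh\cap\fa$ shows that each $\sigma\in\Delta$ restricts to a root of $\fh$ that is positive on $h_0$. So the Weyl chamber of $\fh$ containing $h_0$ lies in $\fa^+$. Consequently, for $\g\neq1$, the hyperbolic part of $\rho(\g)$ is conjugate to $\exp\lambda(\rho(\g))$ by an element of the connected group with Lie algebra $\fh$.

Thus each $F_\psi(\rho(\g))$ lies in the orbit of $a_\psi$ under that group. The span of these vectors is $\fh$-invariant, so it is the $\fh$-module generated by $a_\psi$. Hence $\fk^\psi_\rho$ is the largest $\fh$-submodule orthogonal to $a_\psi$. A submodule $V$ is graded by $\ad h_0$, so it is orthogonal to $a_\psi$ if and only if $\psi(V\cap\fa)=0$. The first assertion now follows from Theorem \ref{C}.

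The module $\fk$ is the sum of the irreducible submodules $V$ with $\psi(V\cap\fa)=0$. It does not contain $\fh$, because $\psi$ is positive on $\lambda(\rho(\g))\in\fh\cap\fa$. By the branching rules, the other irreducible submodules are as follows.
\begin{itemize}
\item[-] For $\fh=\fs$, the modules $\langle W\rangle$, where $W$ is a line in some $\kt^e$ with $e>1$.
\item[-] For $\fh=\Fix\tau$, the module $\fq_\tau$.
\item[-] For $\fh$ of type $\mathsf G_2$, the modules $\langle W\rangle$, where $W$ is a line in $\kt^3$, together with $\fq_\tau$ in type $\mathsf A_6$. Here we use that the $7$-dimensional representation stays absolutely irreducible under $\fs$, so that $\fg^{(3)}$ has the same submodules under $\fh$ and under $\fs$.
\end{itemize}
Finally, $\psi$ vanishes on $\fq_\tau\cap\fa$ if and only if $\psi\circ\tau=\psi$.
\end{proof}

\begin{cor}\label{definite}
If $\kt^e\cap\ker\psi=0$ for every exponent $e$, then $\PP^\psi$ is definite at every Hitchin representation for which $\psi$ is a length functional. In type $\mathsf D_{2n}$, $n\geq2$, every pressure form has a kernel of dimension at least $(4n-1)|\chi(S)|$ at every Fuchsian point.
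\end{cor}

\begin{proof}
A non-zero $\fk$ contains an irreducible $\fs$-module, and hence a line of some $\kt^e\cap\ker\psi$. This proves the first claim. In type $\mathsf D_{2n}$, the plane $\kt^{2n-1}$ meets $\ker\psi$ non-trivially, so $\dim\fk\geq4n-1$ at Fuchsian points. The self-dual module $\fk$ has no invariant vectors, so $\dim H^1(\pi_1S,\fk)=|\chi(S)|\dim\fk$.
\end{proof}

\begin{obs}\label{correction}
In type $\mathsf D_{2n}$, \cite[Theorem C]{Sam} splits $\kt^{2n-1}$ into two fixed lines and tests $\psi$ on each of them. That statement omits the degenerate directions coming from $\kt^{2n-1}\cap\ker\psi$ when this line is in general position. It also omits those at points of type $\mathsf D_4$ with $\fh$ of type $\mathsf G_2$. The existence of these directions only uses the easy implication (iii)$\Rightarrow$(ii) of Theorem \ref{kernel}.
\end{obs}

\section{Kostant lines of exceptional type}

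Let $\varpi_\sigma$ be the fundamental weight of $\sigma$. On the zero weight space of the $\fs$-module of dimension $2e+1$, the operator $\ad x\circ\ad y$ acts by $\mu=e(e+1)$. For $a\in\fa$ one has $[x,[y,a]]=\sum_\sigma r_\sigma\sigma(a)h_\sigma$. Therefore
\begin{equation}\label{casimir}
\mu\,\varpi_\sigma(a)=r_\sigma\,\sigma(a)\qquad\text{for all }a\in\kt^e,\ \sigma\in\Delta .
\end{equation}
In particular, $\sigma$ and $\varpi_\sigma$ have the same kernel in $\kt^e$. For another way to compute the spaces $\kt^e$, see Rohr \cite{Rohr}. We number the nodes as in Bourbaki \cite{Bourbaki}.

\begin{prop}\label{zeros}
In types $\mathsf F_4$, $\mathsf E_7$ and $\mathsf E_8$, no simple root vanishes on a Kostant line. In type $\mathsf E_6$, the root $\sigma_i$ vanishes on $\kt^e$ if and only if $i\in\{2,4\}$ and $e\in\{4,8\}$.
\end{prop}

\begin{proof}
Let $\fg$ have type $\mathsf E_n$. Take a non-zero $a\in\kt^e$ and put $a_i=\varpi_{\sigma_i}(a)$. By \eqref{casimir} it is enough to find the vanishing $a_i$, and these numbers satisfy
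\begin{equation}\label{recursion}
\sum_{j\text{ adjacent to }i}a_j=\Big(2-\frac{\mu}{r_i}\Big)a_i .
\end{equation}
The tables of \cite{Bourbaki} give the following data.
$$
\begin{array}{c|l|l}
 & (r_1,\dots,r_n) & \text{values of }\mu\\\hline
\mathsf E_6 & 16,22,30,42,30,16 & 2,20,30,56,72,132\\
\mathsf E_7 & 34,49,66,96,75,52,27 & 2,30,56,90,132,182,306\\
\mathsf E_8 & 92,136,182,270,220,168,114,58 & 2,56,132,182,306,380,552,870
\end{array}
$$

Read from its leaf towards the branch node $4$, the three arms of the diagram are $(2)$, $(1,3)$ and $(n,\dots,5)$. Let $s_1,s_2,\dots$ be the values of $r_i$ along an arm, and define
$$D_0=1,\qquad D_1=2s_1-\mu,\qquad D_j=(2s_j-\mu)D_{j-1}-s_js_{j-1}D_{j-2}.$$
By \eqref{recursion}, the coordinate of $a$ at distance $j$ from the leaf, up to and including node $4$, is $D_j/(s_1\cdots s_j)$ times the coordinate at the leaf. We need the following polynomials.
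$$
\begin{array}{c|c|c|l}
 & \text{arm} & D_1 & D_2\\\hline
\mathsf E_6 & (2) & 44-\mu & \\
 & (1,3),\ (6,5) & 32-\mu & (\mu-20)(\mu-72)\\\hline
\mathsf E_7 & (2) & 98-\mu & \\
 & (1,3) & 68-\mu & \mu^2-200\mu+6732\\
 & (7,6,5) & 54-\mu & \mu^2-158\mu+4212\\\hline
\mathsf E_8 & (2) & 272-\mu & \\
 & (1,3) & 184-\mu & \mu^2-548\mu+50232\\
 & (8,7,6,5) & 116-\mu & \mu^2-344\mu+19836
\end{array}
$$
For the long arm of $\mathsf E_8$ we also need $D_3=-\mu^3+680\mu^2-116268\mu+4443264$.

No $D_1$ vanishes at a listed value of $\mu$. The four quadratics of $\mathsf E_7$ and $\mathsf E_8$ have reduced discriminants $3268$, $2029$, $24844$ and $9748$, and none of these is a square. An integer root of $D_3$ divides $4443264=2^7\cdot3^2\cdot7\cdot19\cdot29$. This leaves $\mu=2$ and $\mu=56$, where $D_3$ equals $4213440$ and $-110880$. So the only zeros are those of $D_2$ in type $\mathsf E_6$, at $e=4$ and $e=8$.

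If $a_4\neq0$, the three leaf coordinates are non-zero, and by the above no coordinate vanishes.

Suppose that $a_4=0$. Then $a_2=0$, because $D_1\neq0$ on the arm $(2)$. Equation \eqref{recursion} at node $4$ gives $a_3=-a_5$. If both were zero, \eqref{recursion} would force $a=0$. So $a_3\neq0$, hence $a_1\neq0$, and $D_2$ vanishes on the arm $(1,3)$. This means that the type is $\mathsf E_6$ and $e\in\{4,8\}$. Conversely, in that case $D_2=0$ gives $a_4=0$. Then $a_2=0$ and $a_3=-a_5\neq0$, so that $a_1=-a_6\neq0$.

This settles type $\mathsf E$, and it shows that $\kt^4\oplus\kt^8=\fq_\tau\cap\fa$ in type $\mathsf E_6$. The subalgebra $\Fix\tau$ has type $\mathsf F_4$ and shares the principal $\fs$. Its Kostant lines are the four remaining ones, and its simple roots are restrictions of simple roots of $\mathsf E_6$. So none of them vanishes on a Kostant line.
\end{proof}

\begin{cor}\label{exceptional}
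Let $\psi$ be $\sigma_i$ or $\varpi_{\sigma_i}$. In types $\mathsf F_4$, $\mathsf E_7$ and $\mathsf E_8$, and in type $\mathsf E_6$ with $i\notin\{2,4\}$, the form $\PP^\psi$ is a Riemannian metric on the Hitchin component. In type $\mathsf E_6$ with $i\in\{2,4\}$, its kernel is $H^1(\pi_1S,\fq_\tau)$ when $\fh\subset\Fix\tau$, and is zero when $\fh=\fg$.
\end{cor}

\begin{proof}
Hitchin representations are $\Delta$-Anosov, so $\psi$ is a length functional at every point. The first assertion follows from Proposition \ref{zeros}, Equation \eqref{casimir} and Corollary \ref{definite}. In the remaining case $\psi\circ\tau=\psi$, and $\bigoplus_e\fk^e=\fg^{(4)}\oplus\fg^{(8)}=\fq_\tau$. Table \ref{t.kernel} then gives the result.
\end{proof}

\end{document}
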